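\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mr}{\mathfrak r}
\newcommand{\wit}{\widetilde}
\newcommand{\n}[1]{\left\|#1\right\|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Critical transitions via lower solutions]
{Critical transitions in concave quadratic ordinary differential
equations: a direct proof via lower solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign of one real number decides whether a nonautonomous concave quadratic
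scalar equation has an attractor-repeller pair, only nonhyperbolic bounded
solutions, or no bounded solution. Longo, N\'u\~nez and Obaya proved this for
bounded piecewise uniformly continuous coefficients, and showed that the number
varies continuously with the rate and the time step of a transition. We give a
short self-contained proof of both facts, valid for bounded measurable
coefficients. It rests on the linear equation satisfied by the difference of two
solutions, and uses no hull, skew-product flow or fixed point theorem.
\end{abstract}
\maketitle

\section{Introduction}
A system driven from one regime to another may fail to follow its attractor,
even if each intermediate regime is stable. Quadratic scalar equations are the
standard model for this kind of {\em critical transition\/}
(\cite{awvc}, \cite{aspw}). Longo, N\'u\~nez, Obaya and Rasmussen \cite{lnor}
allowed the initial and final regimes to depend on time, by considering
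\begin{equation}\label{1.ecu}
 y'=-\big(y-\G(t)\big)^2+p(t)\,.
\end{equation}
In \cite{lno}, the first three of these authors developed the theory for bounded
piecewise uniformly continuous functions $\G$ and $p$.

The main result of \cite{lno} describes the bifurcation that appears when a
constant $\lb$ is added to the right-hand side. There is a value $\lb^*$ below
which no solution is bounded, at which there are bounded solutions but no
hyperbolic ones, and above which an attractor-repeller pair governs the dynamics
\cite[Theorems 2.9 and 2.11]{lno}. Moreover, if $\G$ is run at rate $c$ and
sampled with step $h$, then $\lb^*$ is jointly continuous in $(c,h)$, the values
$c=0$, $c=\pm\infty$ and $h=0$ included \cite[Theorem 5.3]{lno}. (We follow the
numbering of the arXiv version.)

The proofs of the first part that we know come from topological dynamics. In
\cite{lno}, the hull of the coefficients in $L^1_{\rm loc}$ is shown to be
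compact and to carry a continuous skew-product flow. The long argument of
\cite[Theorems 3.5 and 3.6]{lnor} is then repeated on it, with the help of the
first approximation theorem and of the persistence of hyperbolic solutions.
A hull in a weak topology is used in \cite{lno2} to treat concave
Carath\'eodory equations, which include ours, and ergodic measures and Lyapunov
exponents are used in \cite{dno} to weaken the concavity. The recent paper
\cite{belu} takes the result from \cite{lnor,lno,lno2}. The continuity in
$(c,h)$ is obtained in \cite{lno} by truncating the transition and proving the
two semicontinuities separately.

In this paper we work with one equation at a time, and define $\lb^*$ as the
least $\lb$ admitting a bounded lower solution. If two bounded solutions are at
a distance $d(t)$, then the coefficients of their variational equations are
$d'/d\mp d$, so uniform separation gives hyperbolicity at once. The remaining
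steps consist in adding an explicit correction to a lower solution. A constant
shows that $\lb>\lb^*$ implies uniform separation. The bounded solution of a
linear equation shows that hyperbolicity implies $\lb>\lb^*$. An exponential
average shows that $\lb^*$ is Lipschitz for the norm $\sup_t\int_t^{t+1}|g|$,
and the continuity in $(c,h)$ follows from this. The only result on
differential equations that we take for granted is the existence, uniqueness and
continuation of Carath\'eodory solutions.

The ingredients have a long history. A Riccati equation with two known solutions
can be solved by a quadrature (\cite{reid}), and formulas \eqref{2.d} and
\eqref{2.exact} are forms of this fact. The passage from a Riccati inequality to
a Riccati equation belongs to disconjugacy theory (\cite{wint}, \cite{mamo},
\cite{copp2}). After the substitution $b=u'/u$, our formula for $\lb^*$ is, up to
sign, a version of the generalized principal eigenvalue of \cite{bnv};
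see \cite{ilya} for minimax formulas for saddle-node values in other settings.
Removing an integrally small term by a small change of variable is a device
from averaging and from the theory of dichotomies (\cite{copp1}). Finally, lower
solutions already serve to compare values of $\lb^*$ in \cite{lno}. Our
contribution is to show that these tools suffice for the whole result.

Section \ref{2.sec} contains the proof of the bifurcation theorem and the
Lipschitz estimate. Section \ref{3.sec} recovers the interpretation of the
result for \eqref{1.ecu} in terms of tracking and tipping
\cite[Theorem 3.4]{lno}. Section \ref{4.sec}, which does not depend on
Section \ref{3.sec}, proves the continuity in $(c,h)$.

\section{Quadratic equations with bounded measurable coefficients}\label{2.sec}
Let $q,p\in L^\infty(\R,\R)$, whose norm is denoted by $\n{\cdot}$, and consider
\begin{equation}\label{2.ecu}
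 x'=-x^2+q(t)\,x+p(t)+\lb\,.
\end{equation}
We write \eqref{2.ecu}$_\lb$ to specify the value of $\lb\in\R$. Solutions are
locally absolutely continuous, and relations involving derivatives hold almost
everywhere. There is a unique maximal solution $x(t,s,x_0)$ with value $x_0$ at
time $s$, and it can be continued as long as it stays bounded
\cite[Chapter 2]{cole}.

A bounded solution $b\colon\R\to\R$ is {\em hyperbolic attractive\/} if there are
$k\ge1$ and $\beta>0$ with
\[
 \exp\int_s^t(q-2b)\le k\,e^{-\beta|t-s|}
\]
for all $t\ge s$, and {\em hyperbolic repulsive\/} if this holds for all
$t\le s$. We call $(k,\beta)$ a {\em dichotomy constant pair}. Two bounded
solutions $b_1,b_2$ are {\em uniformly separated\/} if $\inf_\R|b_1-b_2|>0$.

\subsection{Lower solutions and bounded solutions}
For a locally absolutely continuous function $b$, set
\[
 D[b]:=b'+b^2-q\,b-p\,.
\]
Thus $b$ solves \eqref{2.ecu}$_\lb$ if $D[b]=\lb$. A {\em bounded lower
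solution\/} of \eqref{2.ecu}$_\lb$ is a bounded $b\colon\R\to\R$ with
$D[b]\le\lb$. We will use one identity, written in two ways:
\begin{align}
 (x-y)'&=(q-x-y)(x-y)+D[x]-D[y]\,,\label{2.dif}\\
 D[b+w]&=D[b]+w'-(q-2b)\,w+w^2.\label{2.cor}
\end{align}
If $D[x]\ge D[y]$, then \eqref{2.dif} shows that $(x-y)\exp(-\int(q-x-y))$ is
nondecreasing. So the inequality $x\ge y$ is preserved as time increases. We
refer to this as {\em comparison}.

The {\em reflection\/} $x(t)\mapsto-x(-t)$ takes the solutions and lower
solutions of \eqref{2.ecu} to those of the equation with coefficients $-q(-t)$
and $p(-t)$ and the same $\lb$. It reverses order and time, and exchanges
attractive and repulsive solutions without changing their dichotomy constants.

Finally, let $m:=1+\n q+\n p+|\lb|$. Then
\begin{equation}\label{2.m}
 -x^2+q(t)\,x+p(t)+\lb\le-1\qquad\text{if }|x|\ge m\,.
\end{equation}
By comparison with a constant, $x(t,s,x_0)\le\max(m,x_0)$ for $t\ge s$. By
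reflection, $x(t,s,x_0)\ge\min(-m,x_0)$ for $t\le s$.

\begin{prop}\label{2.prop}
If \eqref{2.ecu}$_\lb$ has a bounded lower solution, then it has bounded
solutions $r_\lb$ and $a_\lb$ such that every bounded lower solution $b$
satisfies
\[
 -m\le r_\lb\le b\le a_\lb\le m\,.
\]
\end{prop}
\begin{proof}
Let $b$ be a bounded lower solution. If $b(s)>m$, then \eqref{2.m} gives
$b(t)\ge b(s)+s-t$ for all $t\le s$, which is impossible. So $b\le m$. Let
$x_n(t):=x(t,-n,m)$. By comparison, $x_n$ exists on $[-n,\infty)$, and
$b\le x_{n+1}\le x_n\le m$ there. Dominated convergence in the integral form of
the equation shows that $a_\lb:=\lim_n x_n$ is a solution. It does not depend on
$b$, and $b\le a_\lb\le m$. Reflection provides $r_\lb$.
\end{proof}

In this situation the set $\mB_\lb$ of bounded solutions consists of the
solutions between $r_\lb$ and $a_\lb$. A solution with $x_0\ge r_\lb(s)$ is
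bounded as time increases, and one with $x_0\le a_\lb(s)$ is bounded as time
decreases. Both conditions are also necessary: for instance, a solution above
$a_\lb$ is bounded as time increases but is not in $\mB_\lb$. Hence $a_\lb$ and
$r_\lb$ are the functions so denoted in \cite{lno}.

\subsection{Uniform separation and hyperbolicity}
The next result contains \cite[Theorem 2.9]{lno}. The two additional conditions
(d) and (e) are what allows us to close the chain of implications.

\begin{teor}\label{2.teorhyp}
Suppose that $\mB_\lb$ is nonempty, and write $a:=a_\lb$, $r:=r_\lb$ and
$d:=a-r$. These conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $a$ and $r$ are uniformly separated;
\item[\rm(b)] $a$ is hyperbolic attractive and $r$ is hyperbolic repulsive;
\item[\rm(c)] \eqref{2.ecu}$_\lb$ has two different hyperbolic solutions;
\item[\rm(d)] \eqref{2.ecu}$_\lb$ has a hyperbolic solution;
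\item[\rm(e)] \eqref{2.ecu}$_\mu$ has a bounded lower solution for some $\mu<\lb$.
\end{itemize}
When they hold, $(a,r)$ is called an {\em attractor-repeller pair}, and it has
the following properties.
\begin{itemize}
\item[\rm(i)] Let $(k_a,\beta_a)$ and $(k_r,\beta_r)$ be any dichotomy constant
pairs for $a$ and $r$. For $\ep>0$, set $K:=\max(1,\n d/\ep)$. Then
\begin{align*}
 |a(t)-x(t,s,x_0)|&\le K k_a\,e^{-\beta_a(t-s)}|a(s)-x_0|
 &&\text{for $x_0\ge r(s)+\ep$, $t\ge s$},\\
 |r(t)-x(t,s,x_0)|&\le K k_r\,e^{\beta_r(t-s)}|r(s)-x_0|
 &&\text{for $x_0\le a(s)-\ep$, $t\le s$}.
\end{align*}
The first bound holds with $K=1$ for all $x_0\ge a(s)$, and the second one holds
with $K=1$ for all $x_0\le r(s)$.
\item[\rm(ii)] No other solution is hyperbolic, and no other pair of bounded
solutions is uniformly separated.
\end{itemize}
\end{teor}
\begin{proof}
(a)$\Rightarrow$(b). Let $\delta:=\inf d>0$. By \eqref{2.dif}, $d'/d=q-a-r$;
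that is, $q-2a=d'/d-d$. Hence, for $t\ge s$,
\begin{equation}\label{2.d}
 \exp\int_s^t(q-2a)=\frac{d(t)}{d(s)}\,\exp\Big(-\int_s^t d\,\Big)
 \le\frac{\n d}{\delta}\,e^{-\delta(t-s)}.
\end{equation}
So $a$ is attractive and, by reflection, $r$ is repulsive.

(b)$\Rightarrow$(c)$\Rightarrow$(d). No solution is both attractive and repulsive.

(d)$\Rightarrow$(e). Let $b$ be hyperbolic with constants $(k,\beta)$. By
reflection we can take it attractive. The function
$v(t):=\int_{-\infty}^t\exp\big(\int_s^t(q-2b)\big)\,ds$ satisfies
$0<v\le k/\beta$ and $v'=(q-2b)\,v+1$. For small $\eta>0$, \eqref{2.cor} gives
\[
 D[b-\eta v]=\lb-\eta+\eta^2v^2\le\lb-\eta/2\,.
\]

(e)$\Rightarrow$(a). Let $b$ be bounded, with $D[b]\le\mu<\lb$. For a small
constant $\eta>0$, \eqref{2.cor} gives
$D[b\pm\eta]\le\mu+\eta\n{q-2b}+\eta^2\le\lb$. By Proposition \ref{2.prop},
\begin{equation}\label{2.gap}
 r_\lb\le b-\eta<b+\eta\le a_\lb\,.
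\end{equation}

(i) Take $x_0>r(s)$. Then $x(t):=x(t,s,x_0)$ exists for $t\ge s$, and
$\theta:=(x-r)/d$ is positive. By \eqref{2.dif},
$\theta'/\theta=(q-x-r)-(q-a-r)=a-x$, and hence
$(a-x)'=(q-2a+\theta'/\theta)(a-x)$. Therefore,
\begin{equation}\label{2.exact}
 a(t)-x(t)=\frac{\theta(t)}{\theta(s)}\,\big(a(s)-x_0\big)\exp\int_s^t(q-2a)\,.
\end{equation}
If $x_0\ge a(s)$, then $\theta'\le0$, so $\theta(t)/\theta(s)\le1$. If
$r(s)+\ep\le x_0\le a(s)$, then $\theta(t)\le1$ and $\theta(s)\ge\ep/\n d$. This
proves the bounds for $a$, and reflection gives those for $r$.

(ii) Any other bounded solution satisfies $r<x<a$. By (i), it approaches $a$ as
$t\to\infty$ and $r$ as $t\to-\infty$. So it is not uniformly separated from any
bounded solution. In addition, $z:=(a-x)(x-r)/d$ is positive and bounded, and
$z'/z=q-2x$ by \eqref{2.dif}. If $x$ were hyperbolic, we would have
$z(0)\le k\,e^{-\beta|s|}\n z$ for all $s$ in a half-line, and hence $z(0)=0$.
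\end{proof}

\subsection{The bifurcation value}
Let us define
\begin{equation}\label{2.def}
 \lb^*=\lb^*(q,p):=\inf_b\,\esssup_{t\in\R}D[b](t)\,,
\end{equation}
where $b$ runs over the bounded locally absolutely continuous functions on $\R$.
The following statement is \cite[Theorem 2.11]{lno}, for coefficients in
$L^\infty(\R,\R)$.

\begin{teor}\label{2.teorlb}
The value $\lb^*$ belongs to $[-\|q^2/4+p\|,\n p\,]$ and has the following
properties, the first of which determines it uniquely.
\begin{itemize}
\item[\rm(i)] $\mB_\lb$ is nonempty if and only if $\lb\ge\lb^*$.
\item[\rm(ii)] For $\lb^*\le\lb_1<\lb_2$ we have
$r_{\lb_2}<r_{\lb_1}\le a_{\lb_1}<a_{\lb_2}$, so that the region filled by the
bounded solutions grows strictly. As $\lb\to\infty$, $a_\lb\to\infty$ and
$r_\lb\to-\infty$ uniformly on $\R$.
\item[\rm(iii)] For $\lb=\lb^*$, no solution is hyperbolic and
$\inf_\R(a_{\lb}-r_{\lb})=0$.
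\item[\rm(iv)] For $\lb>\lb^*$, the solutions $a_\lb$ and $r_\lb$ are uniformly
separated and hyperbolic, and no other solution is hyperbolic.
\item[\rm(v)] $\lb^*(q,p+\lb)=\lb^*(q,p)-\lb$ for all $\lb\in\R$.
\end{itemize}
\end{teor}
\begin{proof}
The choice $b=0$ gives $\lb^*\le\n p$. If $D[b]\le\lb$, then
$b'\le\lb+\|q^2/4+p\|$, and this constant cannot be negative if $b$ is bounded.
This gives the lower bound.

(i) By \eqref{2.def} and Proposition \ref{2.prop}, $\mB_\lb$ is empty for
$\lb<\lb^*$ and nonempty for $\lb>\lb^*$. The same proposition shows that the
sequence $(a_{\lb^*+1/n})$ is uniformly bounded and nonincreasing, since each
term is a lower solution of the preceding equation. By dominated convergence,
its limit belongs to $\mB_{\lb^*}$.

(ii) Apply \eqref{2.gap} with $\lb=\lb_2$ to $b=a_{\lb_1}$ and to $b=r_{\lb_1}$.
Next, given $M>0$, the constants $\pm M$ are lower solutions for all large $\lb$,
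and then $r_\lb\le-M$ and $a_\lb\ge M$.

(iii)\,\&\,(iv) Condition (e) of Theorem \ref{2.teorhyp} means exactly that
$\lb>\lb^*$.

(v) This is immediate from \eqref{2.def}.
\end{proof}

Thus the equation with $\lb=0$ has an attractor-repeller pair if $\lb^*<0$, has
bounded but no hyperbolic solutions if $\lb^*=0$, and has no bounded solutions if
$\lb^*>0$. These are {\sc cases A}, {\sc B} and {\sc C} of \cite{lno}.

To study the dependence of $\lb^*$ on the coefficients, we use the Stepanov norm
\[
 \n g_S:=\sup_{t\in\R}\int_t^{t+1}|g|\le\n g\,.
\]
The next estimate strengthens \cite[Theorem 2.12]{lno}, where $\n\cdot$ appears
on the right-hand side.

\begin{teor}\label{2.teorS}
For each $\kappa>0$ there is $C_\kappa>0$ such that, if
$\n q,\n p,\n{\bar q},\n{\bar p}\le\kappa$, then
\[
 |\lb^*(\bar q,\bar p)-\lb^*(q,p)|\le
 C_\kappa\big(\n{\bar q-q}_S+\n{\bar p-p}_S\big)\,.
\]
\end{teor}
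\begin{proof}
Let $\sigma:=\n{\bar q-q}_S+\n{\bar p-p}_S\le4\kappa$ and $\lb^*:=\lb^*(q,p)$.
Take $b\in\mB_{\lb^*}$. Since $|\lb^*|\le\kappa+\kappa^2/4$,
Proposition \ref{2.prop} gives $\n b\le M:=1+3\kappa+\kappa^2/4$. Let $\bar D$ be
the operator $D$ built from $\bar q,\bar p$. Then $\bar D[b]=\lb^*+g$, where
$g:=(q-\bar q)\,b+p-\bar p$. The function
$w(t):=\int_{-\infty}^te^{s-t}g(s)\,ds$ satisfies $w'=g-w$ and
$\n w\le\sum_{j\ge0}e^{-j}\n g_S\le2M\sigma$. By \eqref{2.cor},
\[
 \bar D[b-w]=\lb^*+(1+\bar q-2b+w)\,w\le\lb^*+C_\kappa\,\sigma
\]
for $C_\kappa:=2M(1+\kappa+2M+8M\kappa)$. So
$\lb^*(\bar q,\bar p)\le\lb^*+C_\kappa\,\sigma$ by \eqref{2.def}. Exchanging the
two equations completes the proof.
\end{proof}

\section{Transitions between a past and a future equation}\label{3.sec}
In this section $\lb=0$. We first show that the persistence of an
attractor-repeller pair, which has not been needed so far, also follows from
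Proposition \ref{2.prop}. We use convex combinations of $a$ and $r$ as lower
solutions, as is done in \cite{lno2} to obtain tracking criteria.

\begin{prop}\label{3.prop}
Let \eqref{2.ecu}$_0$ have an attractor-repeller pair $(a,r)$, and let
$q_n\to q$ and $p_n\to p$ in $L^\infty(\R,\R)$. For large $n$, the equation with
coefficients $q_n,p_n$ has an attractor-repeller pair $(a_n,r_n)$, and
$\n{a_n-a}+\n{r_n-r}\to0$.
\end{prop}
\begin{proof}
Choose $m$ as a common bound for the bounded solutions of all these equations.
Let $d:=a-r\ge\delta>0$, and fix $\nu\in(0,1/4)$. A direct computation gives
\[
 D[a-\nu d]=D[r+\nu d]=-\nu(1-\nu)\,d^2\le-\nu(1-\nu)\,\delta^2.
\]
So, for large $n$, both functions are lower solutions of the $n$-th equation.
Hence $a_n\ge a-\nu d$ and $r_n\le r+\nu d$. In particular,
$d_n:=a_n-r_n\ge\delta/2$, and $(a_n,r_n)$ is an attractor-repeller pair. Since
the bounds $\delta/2$ and $m$ do not depend on $n$, the same argument with the
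roles exchanged gives $a\ge a_n-\nu d_n$ and $r\le r_n+\nu d_n$ for large $n$.
Therefore $\n{a_n-a}\le2m\nu$ and $\n{r_n-r}\le2m\nu$.
\end{proof}

Equation \eqref{1.ecu} is \eqref{2.ecu}$_0$ with coefficients $2\G$ and
$p-\G^2$. Let $y(t,s,y_0)$ denote its solutions. A solution $\ma$ defined on a
negative half-line is {\em locally pullback attractive\/} if there are $s_0$ and
$\rho>0$ such that $y(t,s,\ma(s)\pm\rho)$ exists for $s\le t\le s_0$ and tends to
$\ma(t)$ as $s\to-\infty$, for each $t\le s_0$. A solution is {\em locally
pullback repulsive\/} if its reflection is locally pullback attractive. The next
result is \cite[Theorem 3.4]{lno}, and we keep the truncation used there.

\begin{teor}\label{3.teor}
Let $\G,p\in L^\infty(\R,\R)$, let $\G$ have finite limits $\gamma_\pm$ at
$\pm\infty$, and let $x'=-x^2+p(t)$ have an attractor-repeller pair
$(\wit a,\wit r)$.
\begin{itemize}
\item[\rm(i)] Equation \eqref{1.ecu} has maximal solutions $\ma$ and $\mr$,
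defined at least on a negative and on a positive half-line respectively, with
these properties. For $s$ in the corresponding domain, $y(t,s,y_0)$ is bounded as
time decreases if and only if $y_0\le\ma(s)$, and it is bounded as time increases
if and only if $y_0\ge\mr(s)$.
\item[\rm(ii)] As $t\to-\infty$, $\ma-\wit a\to\gamma_-$, and
$y-\wit r\to\gamma_-$ for each solution $y<\ma$. As $t\to\infty$,
$\mr-\wit r\to\gamma_+$, and $y-\wit a\to\gamma_+$ for each solution $y>\mr$.
\item[\rm(iii)] $\ma$ is locally pullback attractive and $\mr$ is locally
pullback repulsive.
\item[\rm(iv)] If $\ma$ and $\mr$ are different and defined on $\R$, they form an
attractor-repeller pair.
\item[\rm(v)] If no solution is hyperbolic, then at most one solution is bounded,
and it coincides with $\ma$ and $\mr$.
\end{itemize}
\end{teor}
\begin{proof}
(i)--(iii) By reflection, it is enough to deal with $\ma$. Let $\G_n$ equal $\G$
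on $(-\infty,-n]$ and $\gamma_-$ elsewhere. By Proposition \ref{3.prop}, for
large $n$ the equation $y'=-(y-\G_n(t))^2+p(t)$ has an attractor-repeller pair
$(a_n,r_n)$, which tends uniformly to $(\wit a+\gamma_-,\wit r+\gamma_-)$.
This equation agrees with \eqref{1.ecu} for $t\le-n$. Let $\ma$ be the maximal
solution of \eqref{1.ecu} equal to $a_n$ on $(-\infty,-n]$. It inherits (i) from
$a_n$, and so it does not depend on $n$. If $y<\ma$, then $y-r_n\to0$ as
$t\to-\infty$ by Theorem \ref{2.teorhyp}(i). Letting $n\to\infty$ proves (ii).
Theorem \ref{2.teorhyp}(i) also gives (iii), with $s_0=-n$ and
$\rho=\inf(a_n-r_n)/2$.

(iv) Any solution $y$ defined on $\R$ is bounded. Indeed, if $y(s)<-m$, then
$y\to-\infty$ by \eqref{2.m}, so eventually $y'\le-y^2/2$, which forces blow-up;
and reflection excludes $y(s)>m$. Hence $\mr<\ma$ by (i). By (ii),
$(\ma-\mr)-(\wit a-\wit r)\to0$ as $t\to\pm\infty$. So $\ma$ and $\mr$ are
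uniformly separated, and Theorem \ref{2.teorhyp} applies.

(v) If there is a bounded solution, then $\ma$ and $\mr$ are the largest and the
smallest ones. By (iv), they coincide.
\end{proof}

\section{Continuity with respect to the rate and the time step}\label{4.sec}
For $\G,p\in L^\infty(\R,\R)$, let $\Lambda(\G,p):=\lb^*(2\G,p-\G^2)$ be the
bifurcation value of \eqref{1.ecu}. By Theorem \ref{2.teorS}, $\Lambda$ is
Lipschitz for $\n\cdot_S$ on bounded subsets of $L^\infty\times L^\infty$.
If $g$ is bounded and Lipschitz, then the change of variable $x=y-g(t)$, also
used in \cite{lnor,lno}, preserves bounded solutions. Hence
\begin{equation}\label{4.shift}
 \Lambda(\G,p)=\Lambda(\G-g,\,p-g')\,.
\end{equation}

Now let $\G$ be continuous, with finite limits $\G(\pm\infty):=\gamma_\pm$. Set
$[t]_h:=h\lfloor t/h\rfloor$ for $h>0$ and $[t]_0:=t$, so that
$t-h\le[t]_h\le t$. For $c\in[-\infty,\infty]$ and $h\ge0$, define
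\[
 \G_c^h(t):=\G(c\,[t]_h)\qquad\text{and}\qquad
 \lb_*(c,h):=\Lambda(\G_c^h,p)\,,
\]
with the convention $\pm\infty\cdot0=0$. These are the transition functions of
\cite[Section 5]{lno}, apart from the irrelevant value of $\G^0_{\pm\infty}$ at
$t=0$. The following result is \cite[Theorem 5.3]{lno}, and its case $h=0$ is
\cite[Theorem 4.4]{lno}.

\begin{teor}\label{4.teor}
For every $p\in L^\infty(\R,\R)$, the map $\lb_*$ takes values in
$[-\n p,\n p+\n\G^2]$ and is jointly continuous on
$[-\infty,\infty]\times[0,\infty)$.
\end{teor}
\begin{proof}
The bounds come from Theorem \ref{2.teorlb}, since $\|\G_c^h\|\le\n\G$. Let
$(c_k,h_k)\to(c,h)$, with $h_k\le H$, and write $G_k:=\G_{c_k}^{h_k}$ and
$G:=\G_c^h$.

Assume first that $c\ne0$. For $t\notin h\Z$ we have $[t]_{h_k}\to[t]_h$. If this
limit is $0$, then $0<t<h$ and $[t]_{h_k}=0$ for large $k$. In either case
$c_k[t]_{h_k}\to c\,[t]_h$ in $[-\infty,\infty]$, and so $G_k\to G$ almost
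everywhere. For large $k$, the rates $c_k$ have the sign of $c$ and are bounded
away from $0$. Hence $G_k$ and $G$ tend to the same limits as $t\to\pm\infty$,
uniformly in $k$. Given $\ep>0$, there is thus $T$ such that, for large $k$,
\[
 \n{G_k-G}_S\le\ep+\int_{-T}^T|G_k-G|\,.
\]
The integral tends to $0$ by dominated convergence. So $\n{G_k-G}_S\to0$, and
$\Lambda(G_k,p)\to\Lambda(G,p)$.

Assume now that $c=0$. If $|s-t|\le1$, then $|[s]_{h_k}-[t]_{h_k}|\le1+H$. Since
$\G$ is uniformly continuous,
$\ep_k:=\sup_{|s-t|\le1}|G_k(s)-G_k(t)|\to0$. The averages
$g_k(t):=\int_t^{t+1}G_k$ satisfy $\n{G_k-g_k}\le\ep_k$ and $\n{g_k'}\le\ep_k$.
Using \eqref{4.shift} first with $g_k$ and then with the constant $\G(0)$, we get
\[
 \lb_*(c_k,h_k)=\Lambda(G_k-g_k,\,p-g_k')\to\Lambda(0,p)
 =\Lambda(\G(0),p)=\lb_*(0,h)\,.\qedhere
\]
\end{proof}

\begin{nota}
The same two tools give the inequality of \cite[Theorem 3.7]{lno}: if
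$\G_1,\G_2,p\in L^\infty(\R,\R)$ and $G:=\G_2-\G_1$ is nondecreasing, then
$\Lambda(\G_1,p)\le\Lambda(\G_2,p)$. Indeed, $g_n(t):=n\int_t^{t+1/n}G$ satisfies
$g_n'\ge0$ and $\n{g_n-G}_S\le2\n G/n$. By \eqref{2.def} and \eqref{4.shift},
\[
 \Lambda(\G_1,p)\le\Lambda(\G_1,p-g_n')=\Lambda(\G_1+g_n,p)\to\Lambda(\G_2,p)\,.
\]
\end{nota}

\end{document}
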